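\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\def\Tr{\mathrm{Tr}}
\def\EE{\mathbb{E}}
\def\supp{\mathrm{supp}\,}
\def\Ent{\mathrm{Ent}}

\begin{document}

\title{Exact Capacities of Teleportation-Induced Correlated Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teleportation through a many-body medium implements a correlated Pauli channel. We prove that its quantum capacity is exactly $1-h$, with $h$ the entropy rate of the errors, whenever the connected correlation functions of the medium obey an explicit summability condition. All three Pauli errors may occur, and the correlations may decay algebraically. The result covers weakly noisy media of finite range, Bell pairs exposed to two-body dynamics for a short time, and open sets of matrix product states. It gives a closed formula for the Markov depolarizing channel at any memory strength, provided errors are rare enough. Some restriction on the correlations is necessary: a medium with long random bursts has capacity strictly above $1-h$ at arbitrarily small error rates.
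\end{abstract}

\maketitle

Since the Markov model of Ref.~\cite{MP}, Correlated Quantum (CQ) channels have been studied extensively~\cite{KW,RMP}, yet few of their quantum capacities have been evaluated. Building on Ref.~\cite{BB}, Caruso, Giovannetti and Palma~\cite{CGP} identified correlated Pauli channels with teleportation through a many-body medium. They bounded the capacity from above by a regularized distillable entanglement. For forgetful noise this bound is tight, and it is at least the hashing rate~\cite{BDSW,Ham}. It could be evaluated for maximally correlated media, that is, for dephasing noise~\cite{PV,ABF}. When all three Pauli errors occur, degenerate codes can beat hashing~\cite{DSS}, and even the memoryless problem was open until very recently. Bhalerao {\em et al.}~\cite{BL} have now shown that hashing is optimal for the qubit depolarizing channel up to error probability $0.0444$. They, and Mao and Fang~\cite{MF}, also obtained single-letter formulas for all memoryless channels in a neighborhood of the identity that shrinks with the dimension. These results concern tensor products, whereas $n$ uses of a channel with memory neither factorize nor stay close to the identity.

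In this paper we determine the capacity for all media that satisfy a cluster condition on their correlation functions. To our knowledge, this is the first exact quantum capacity for generic Pauli noise with memory. From Refs.~\cite{BL,MF} we take the strategy of bounding a quadratic functional of the environment, tensorizing over positive tests, and returning to entropies by smoothing. We add a single-site inequality that does not depend on the dimension, and a comparison on the receiver's side that needs no product structure. We first state and prove the formula, then apply it to several media, and finally exhibit a weakly noisy medium for which it fails.

\paragraph{Qubit CQ channels:--}

Let Alice and Bob hold $n$ pairs of qubits in a joint state $\chi$. Standard teleportation on every pair produces the map~\cite{CGP}
\begin{equation}
\Lambda(\rho)=\sum_k p_k\,\sigma_k\rho\,\sigma_k\;,\qquad p_k=\Tr[E_k\chi]\;.
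\end{equation}
Here $\sigma_k$ is a Hermitian Pauli string and $E_k$ projects on the corresponding product of Bell states. Labels add as the strings multiply, up to phases, and $k=0$ is the identity. We write $K$ for the random label with law $p$, $H(K)$ for its entropy in bits, and $\chi_{BD}=\sum_kp_kE_k$ for the Choi state of $\Lambda$.

A complementary channel is $\tilde\Lambda(\rho)_{kl}=\sqrt{p_kp_l}\,\Tr[\sigma_k\rho\,\sigma_l]$, restricted to labels of nonzero probability. Its diagonal is $p$ for every input. Regarding $p$ as a diagonal matrix, the coherent information is therefore~\cite{BL,KF}
\begin{equation}\label{gain}
J(\rho,\Lambda)=n-H(K)+D_E-D_B\;,
\end{equation}
with the relative entropies
\begin{align*}
D_E&:=D(\tilde\Lambda(\rho)\|p)=H(K)-S(\tilde\Lambda(\rho))\;,\\
D_B&:=D(\Lambda(\rho)\|\openone/2^n)=n-S(\Lambda(\rho))\;.
\end{align*}
Both vanish on the maximally mixed input. That input is thus optimal exactly when $D_E\le D_B$ for all $\rho$.

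\paragraph{Cluster condition:--}

Group the pairs into cells $j\in V$ of arbitrary sizes. Empty cells are allowed for bookkeeping. Let $k_j$ be the part of $k$ in cell $j$, and call $j$ {\em marked} if it belongs to $\supp k:=\{j:k_j\ne0\}$. The correlation functions of the medium are
\begin{equation}
C(k):=\Tr\Big[\chi\!\!\bigotimes_{j\in\supp k}\!\!E_{k_j}\Big]=\Pr[K_j=k_j\ \forall j\in\supp k].
\end{equation}
A cluster decomposition consists of numbers $u_X(k_X)$, defined for $X\subseteq V$ and nonzero labels $k_X$ on $X$, such that
\begin{equation}\label{dec}
C(k)=\sum_{\cal X}\prod_{X\in{\cal X}}u_X(k_X)\qquad\mbox{for all }k\;.
\end{equation}
The sum runs over families ${\cal X}$ of disjoint sets that cover $\supp k$ and each contain a marked cell. The usual connected correlation functions (cumulants) provide one such decomposition, in which $u_X(k_X)=0$ unless all of $X$ is marked. The {\em cluster condition} requires that, for some decomposition, there be nonnegative weights $c_X$ and $q_j(a)$ with
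\begin{gather}
|u_X(k_X)|\le c_X\prod_{j\in\supp k_X}q_j(k_j)\;,\label{c1}\\
\sum_{X\ni j}2^{|X|-1}c_X\le1\;,\qquad\sum_{a\ne0}\sqrt{q_j(a)}\le\frac1{10}\label{c2}
\end{gather}
for every $j$. No geometry or translation invariance is assumed. The condition is preserved by tensor products. It is also preserved when pairs are discarded, as one sees by summing $u_X$ and $q_j$ over the discarded labels.

Our main result is that {\em every medium obeying the cluster condition satisfies, for all $m\ge1$,}
\begin{equation}\label{main}
\max_\rho J(\rho,\Lambda^{\otimes m})=m\,[\,n-H(K)\,]\;.
\end{equation}
The one-way distillable entanglement of $\chi_{BD}$ equals the capacity of independent uses of $\Lambda$~\cite{BDSW}. Hence $D_1(\chi_{BD})=n-H(K)$ at every finite $n$, which evaluates the upper bound of Ref.~\cite{CGP}.

Now let ${\cal L}=\{\Lambda^{(n)}\}$ be a family whose errors form a stationary ergodic process of entropy rate $h$ per qubit, and suppose that Eq.~(\ref{main}) holds for each member. Then
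\begin{equation}\label{cap}
Q({\cal L})=\lim_{n\to\infty}D_1(\chi^{(n)}_{BD})/n=1-h\;.
\end{equation}
Indeed, the regularized coherent information bounds $Q({\cal L})$ from above for any CQ channel~\cite{KW}. Conversely, by the Shannon--McMillan theorem, $K$ lies with probability tending to one in a set of $2^{n(h+\delta)}$ labels. A random stabilizer code with $n(h+2\delta)$ generators identifies $K$ within this set with probability tending to one~\cite{BDSW}. Forgetfulness is not needed.

Because the cluster condition is preserved by tensor products, it suffices to prove Eq.~(\ref{main}) for $m=1$. We do so by constructing a product measurement whose classical relative entropy $D_M$ satisfies
\begin{equation}\label{sand}
D_E\le D_M\le D_B\;.
\end{equation}

\paragraph{Bound on the environment:--}

We begin with the estimate
\begin{equation}\label{local}
C(k)\le\prod_{j\in\supp k}q_j(k_j)\;.
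\end{equation}
By Eq.~(\ref{c1}) it suffices to show that $\sum_{\cal X}\prod_Xc_X\le1$. This follows by induction on $|\supp k|$, summing last over the set that covers a chosen marked cell and using $\sum_{X\ni j}c_X\le1$.

Consider the overlaps $\beta(g):=\sum_k\sqrt{p_kp_{k+g}}$. By Cauchy--Schwarz, $\beta(g)$ can only increase if $p$ is replaced by its marginal on $\supp g$. Setting $q_j(0):=1$, Eq.~(\ref{local}) then gives
\begin{equation}\label{beta}
\beta(g)\le\!\prod_{j\in\supp g}\!b_j(g_j),\quad b_j(a):=\sum_{a'}\sqrt{q_j(a')q_j(a'+a)}.
\end{equation}
Moreover, $\sum_{a\ne0}b_j(a)\le(1+\frac1{10})^2-1=0.21$. Fix $t:=4/5$, so that $t^2/3>0.21$. On each nonempty cell we can then choose a probability distribution $w_j$ on nonzero labels with $b_j\le t^2w_j/3$.

Number the nonempty cells $1,\dots,N$. Let $\EE$ be the average over independent variables $x_j=(g_j,y_j)$, where $g_j$ has law $w_j$ and $y_j=\pm1$ is uniform. Define the positive operators
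\begin{equation}
M_{x_j}:=\openone+t\,y_j\sigma_{g_j}\;,\qquad N_{x_j}:=\openone+\frac{t}{\sqrt3}\,y_j\sigma_{g_j}\;,
\end{equation}
and their tensor products $M_x$ and $N_x$. Since $\EE M_x=\openone$, the $M_x$ describe a measurement with outcome density $f(x)=\Tr[M_x\rho]$. We set $D_M:=\EE[f\log_2f]$.

The key inequality is the following. For arbitrary vectors $\phi_x$ of the input and an ancilla, the vector $\phi:=\EE[M_x\phi_x]$ satisfies
\begin{equation}\label{key}
\sum_g\beta(g)\langle\phi|\sigma_g|\phi\rangle^2\le\EE\langle\phi|N_x|\phi\rangle^2\le\EE\langle\phi_x|M_x|\phi_x\rangle^2.
\end{equation}
The first step follows from Eq.~(\ref{beta}), because averaging over the signs $y_j$ removes all cross terms.

For the second step, consider first a single cell and $\phi\neq0$. Put $s=\langle\phi|\phi\rangle$, $v_g=\langle\phi|\sigma_g|\phi\rangle/s$ and $r_x=\langle\phi_x|M_x|\phi_x\rangle$. The Cauchy--Schwarz and H\"older inequalities give
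\begin{align*}
s=\EE\langle\phi|M_x|\phi_x\rangle&\le\EE\sqrt{s(1+tyv_g)\,r_x}\\
&\le\sqrt s\,\big[\EE(1+tyv_g)^{2/3}\big]^{3/4}\big[\EE r_x^2\big]^{1/4}.
\end{align*}
The nonconstant even terms in the binomial series of $(1+z)^{2/3}$ are negative, so $\EE(1+tyv_g)^{2/3}\le1-t^2\EE v_g^2/9$. Using $(1-z)^{-3}\ge1+3z$, we obtain
\[
\EE r_x^2\ge s^2\big(1+t^2\EE v_g^2/3\big)=\EE\langle\phi|N_x|\phi\rangle^2\;.
\]

For many cells we condition on positive tests, as in Ref.~\cite{BL}. Let $\phi^{(j)}$ be the average of $M_{x_{j+1}}\cdots M_{x_N}\phi_x$ over $x_{j+1},\dots,x_N$, and set
\[
\Phi_j:=\EE\langle\phi^{(j)}|M_{x_1}\cdots M_{x_j}N_{x_{j+1}}\cdots N_{x_N}|\phi^{(j)}\rangle^2\;.
\]
Fix all $x_i$ with $i\ne j$, and let $O\ge0$ be the product of the factors in $\Phi_j$ that act outside cell $j$. The average of $M_{x_j}O^{1/2}\phi^{(j)}$ over $x_j$ is $O^{1/2}\phi^{(j-1)}$. The single-cell inequality therefore gives $\Phi_{j-1}\le\Phi_j$. Hence $\Phi_0\le\Phi_N$, which completes the proof of Eq.~(\ref{key}).

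It remains to pass to entropies. The relative entropy is at most the sandwiched R\'enyi divergence of order two~\cite{Ren}, so that
\begin{equation}\label{ren}
D_E\le\log_2\sum_{k,l}\frac{|\tilde\Lambda(\rho)_{kl}|^2}{\sqrt{p_kp_l}}=\log_2\sum_g\beta(g)\,\Tr[\sigma_g\rho]^2 .
\end{equation}
Take $m$ independent copies of the channel and of a purification $\psi$ of $\rho$. Let ${\cal T}$ be the set of outcomes for which the product of the $m$ densities $f$ is at most $2^{m(D_M+\delta)}$. Choose $\phi_x=\psi^{\otimes m}$ on ${\cal T}$ and $\phi_x=0$ elsewhere. The right side of Eq.~(\ref{key}) is then at most $2^{m(D_M+\delta)}$.

With this choice $\phi=F\psi^{\otimes m}$, where $F=\EE[1_{\cal T}M_x]$ obeys $0\le F\le\openone$. By the law of large numbers,
\[
\|\phi-\psi^{\otimes m}\|^2\le\langle\psi^{\otimes m}|\openone-F|\psi^{\otimes m}\rangle\to0\;.
\]
Let $\rho_m$ be the normalized input state defined by $\phi$. Equations~(\ref{key}) and (\ref{ren}) yield
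\[
D(\tilde\Lambda^{\otimes m}(\rho_m)\|p^{\otimes m})\le m(D_M+\delta)+o(1)\;.
\]
By subadditivity of the entropy, the left side is at least the sum of the values of $D_E$ on the $m$ marginals of $\rho_m$. These marginals converge to $\rho$ uniformly, and $D_E$ is continuous at fixed $n$. Dividing by $m$ and letting $m\to\infty$ and then $\delta\to0$ proves $D_E\le D_M$.

\paragraph{Bound on the receiver:--}

Fix the labels $g_1,\dots,g_N$ and let Bob measure the commuting observables $\sigma_{g_j}$. Without noise, his outcomes $y$ would have some density $f_0$ relative to the uniform average $\langle\cdot\rangle$. The channel flips $y_j$ exactly when $K_j$ anticommutes with $g_j$; let $z_j\in\{0,1\}$ indicate this event. We show that these correlated flips destroy less relative entropy than independent flips of probability $(1-t)/2$.

Let $\tau_j$ be the operator that flips $y_j$, and put $d_j:=\tau_j-1$. The errors in a set $S$ of cells act on densities as
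\[
\Gamma_S:=\sum_kp_k\prod_{j\in S}(1+z_jd_j)\;.
\]
Expand the product and insert Eq.~(\ref{dec}). The result is $\Gamma_S=Z_V$, where
\begin{equation}
Z_U:=\sum_{\cal X}\prod_{X\in{\cal X}}W_X\,,\quad W_X:={\sum_{k_X}}'u_X(k_X)\!\!\prod_{j\in\supp k_X}\!\!\!d_j\,.
\end{equation}
Here ${\cal X}$ runs over all families of disjoint nonempty subsets of $U$. The primed sum is over nonzero labels supported in $X\cap S$ that anticommute with $g_j$ on every marked cell.

Give the commutative algebra of flips the submultiplicative norm
\[
\Big\|\sum_I\alpha_I\prod_{i\in I}\tau_i\Big\|:=\sum_I|\alpha_I|\,5^{|I|}\;.
\]
Since $\|d_j\|=6$ and $\sum_{a\neq0}q_j(a)\le0.01$, we have
\[
\|W_X\|\le c_X(1.06^{|X|}-1)\le0.06\,|X|\,1.06^{|X|-1}c_X\;.
\]
We claim that every $Z_U$ is invertible, with
\begin{equation}\label{ratio}
\|Z_{U\setminus j}Z_U^{-1}\|\le1.1\qquad(j\in U)\;.
\end{equation}
The proof is the usual induction for polymer gases~\cite{GK}, carried out in this algebra. We have $Z_\emptyset=1$ and
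\begin{equation}\label{rec}
Z_U=Z_{U\setminus j}\Big(1+\sum_{j\in X\subseteq U}W_XZ_{U\setminus X}Z_{U\setminus j}^{-1}\Big).
\end{equation}
Each ratio in the sum is a product of $|X|-1$ ratios of the form (\ref{ratio}) for smaller sets. By Eq.~(\ref{c2}), the sum thus has norm at most $0.06\max_{r\in\mathbb{N}}r(0.583)^{r-1}<0.07$. Since $1/0.93<1.1$, the Neumann series closes the induction.

Adding a cell $j$ to $S$ changes only the $W_X$ with $X\ni j$. Each change is $d_j$ times an element of norm at most $0.01\cdot1.06^{|X|-1}c_X$. Equation~(\ref{rec}), together with $\|Z_{V\setminus X}Z_V^{-1}\|\le1.1^{|X|}$, then gives
\begin{equation}\label{xi}
\Gamma_{S\cup j}=(1+d_j\xi)\,\Gamma_S\;,\qquad\|\xi\|\le0.011\;,
\end{equation}
where $\xi$ involves only flips in $S$.

We now exchange independent for correlated noise one cell at a time. Let $B_j(s):=1+(1-s)d_j/2$ be the binary symmetric channel that multiplies the part of a density odd in $y_j$ by $s$. Put $t_1:=12/13$ and
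\[
f^{(j)}:=\Gamma_{\{1,\dots,j\}}\prod_{i\le j}B_i(t_1)\prod_{i>j}B_i(t)\,f_0\;.
\]
These are probability densities. We show that $\Ent f^{(j)}:=\langle f^{(j)}\ln f^{(j)}\rangle$ is nondecreasing in $j$.

Consider the density obtained from $f^{(j-1)}$ by replacing $B_j(t)$ with $B_j(t_1)$. Write it as $e+o$, with $e$ even and $o$ odd in $y_j$. By Eq.~(\ref{xi}),
\[
f^{(j-1)}=e+(t/t_1)\,o\;,\qquad f^{(j)}=e+(1-2\xi)\,o\;.
\]
Every bit of $e+o$ has passed through a channel $B_i(s)$ with $s\le t_1$. Therefore $e>0$, $|o|\le t_1e$, and
\[
\tau_ie\le\frac{1+t_1}{1-t_1}\,e=25\,e\qquad\mbox{for all }i\;.
\]
In the norm $\|v\|_e^2:=\langle v^2/e\rangle$, each flip thus has operator norm at most $5$. It follows that $\|\xi o\|_e\le0.011\,\|o\|_e$.

For odd $v$ one has $\Ent(e+v)=\Ent\,e+\langle e\,\varphi(v/e)\rangle$, where
\[
\varphi(z)=\tfrac12[(1+z)\ln(1+z)+(1-z)\ln(1-z)]\;.
\]
The ratio $\varphi(z)/z^2$ increases with $|z|$ from the value $1/2$, and $\varphi(4/5)<0.37$. Consequently
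\begin{align*}
\Ent f^{(j)}-\Ent\,e&\ge\tfrac12(0.978)^2\|o\|_e^2\ge0.47\,\|o\|_e^2\;,\\
\Ent f^{(j-1)}-\Ent\,e&\le\varphi(t)\,t_1^{-2}\|o\|_e^2\le0.44\,\|o\|_e^2\;.
\end{align*}
Hence $\Ent f^{(0)}\le\Ent f^{(N)}$.

The density $f^{(N)}$ is obtained by measuring $\Lambda(\rho)$ and adding classical noise. Data processing gives $\Ent f^{(N)}\le D_B\ln2$. On the other hand, the average of $\Ent f^{(0)}$ over the labels $g_j$ is $D_M\ln2$. This proves Eq.~(\ref{sand}), and with it Eq.~(\ref{main}).

\paragraph{Examples:--}

We verify the cluster condition for three classes of media. In the first two, each pair is a cell and $q_j(a)=1/900$. We also use the following bound~\cite{Sok}. In a graph with edge weights $x_e\ge0$ summing to at most $\Delta$ at each vertex, the connected sets of $r$ edges through a given vertex have total weight $\sum_F\prod_{e\in F}x_e\le({\rm e}\Delta)^r$.

First, let the medium have finite range. By this we mean that the pairs sit on a graph of degree at most $\Delta\ge1$, and that $\chi$ factorizes on any two disjoint sets not joined by an edge. {\em The cluster condition holds if every pair has Bell infidelity at most} $\varepsilon=(10^4\Delta2^\Delta)^{-(\Delta+1)}$.

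To see this, add an empty cell for each edge. For a connected set $Y$ of pairs, let $X(Y)$ consist of $Y$ and all edges touching it. Two such sets are disjoint exactly when the sets $Y$ are disjoint and not adjacent. Thus Eq.~(\ref{dec}) holds with $u_{X(Y)}(k)=C(k)$ for $\supp k=Y$ and all other terms zero. Since $Y$ contains at least $|Y|/(\Delta+1)$ mutually independent pairs, we may take $c_{X(Y)}=(900\,\varepsilon^{1/(\Delta+1)})^{|Y|}$. As $|X(Y)|\le(\Delta+1)|Y|$, the first sum in Eq.~(\ref{c2}) is at most
\[
\sum_{r\ge1}\big(900\,{\rm e}\Delta2^{\Delta+1}\varepsilon^{1/(\Delta+1)}\big)^r\le1\;.
\]
This class includes Bell pairs perturbed by shallow noisy circuits. In particular, it contains the phase-gate chain of Ref.~\cite{CGP} at small angles with arbitrary weak noise added on each pair. Its translation-invariant chains are ergodic, so Eq.~(\ref{cap}) applies.

Second, let perfect Bell pairs evolve for a time $s$ under a Lindbladian $\sum_eL_e$, in which each term acts on two pairs. Suppose that $\sum_{e\ni j}\|L_e\|_\diamond\le\gamma$ for all $j$. {\em The cluster condition holds if} $\gamma s\le2\times10^{-7}$.

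Group the Taylor series of the evolution according to the set $F$ of terms that occur. The contribution of $F$ factorizes over its connected components. It has norm at most $\prod_{e\in F}x_e$, with $x_e=\exp(s\|L_e\|_\diamond)-1$. A component without marked cells contributes zero to $C(k)$, because each $L_e$ annihilates the trace. So does a marked cell outside all components. This gives Eq.~(\ref{dec}) with $c_X=900^{|X|}\sum_F\prod_{e\in F}x_e$, where $F$ is connected with vertex set $X$. Since $|X|\le|F|+1$, the first sum in Eq.~(\ref{c2}) is at most
\[
900\sum_{r\ge1}\big[1800\,{\rm e}\,({\rm e}^{\gamma s}-1)\big]^r<1\;.
\]
For a translation-invariant chain, the expansion converges absolutely as the chain grows, and Eq.~(\ref{main}) passes to the limit by continuity. The limit is mixing. Indeed, every term that spoils the factorization of two distant correlation functions contains a cluster whose diameter is at least half their distance, and the total weight of such terms vanishes. Equation~(\ref{cap}) therefore holds even for couplings that decay as a summable power law.

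Third, consider a finitely correlated chain~\cite{FNW},
\[
p_k=\langle l|A_{k_1}\cdots A_{k_n}|r\rangle\;,
\]
where $A=\sum_{k=0}^3A_k$ fixes $\langle l|$ and $|r\rangle$, and $\langle l|r\rangle=1$. This form covers matrix product states and hidden Markov noise. Take cells of $\ell$ consecutive pairs, and put $T_a=A_{a_1}\cdots A_{a_\ell}$, $T=A^\ell$ and $\Pi=|r\rangle\langle l|$. Choose a norm in which $\langle l|$ and $|r\rangle$ have norm one and $1-\Pi$ is a contraction. {\em Equations~(\ref{main}) and (\ref{cap}) hold if}
\begin{equation}\label{fcs}
\|T-\Pi\|\le\frac14\;,\qquad\sum_{a\ne0}\|T_a\|^{1/2}\le\frac1{20}\;.
\end{equation}

Here $C(k)$ is a matrix product with $T_{k_j}$ on marked cells and $T$ on the others. Inserting $\Pi+(1-\Pi)$ between consecutive cells cuts it into intervals. An interval without marks contributes $1$ if it is a single cell and $0$ otherwise. In the remaining intervals, every unmarked $T$ stands next to a factor $1-\Pi$ and can be replaced by $T-\Pi$. Hence Eq.~(\ref{c1}) holds with $q_j(a)=4\|T_a\|$ and $c_X=4^{-|X|}$ on intervals. Equation~(\ref{c2}) follows from $\sum_{r\ge1}r2^{r-1}4^{-r}=1$. The first inequality in Eq.~(\ref{fcs}) also makes the process mixing.

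For Markov noise with transition probabilities $P(b|a)$ and stationary law $\pi$, we have $(A_kv)(a)=P(k|a)v(k)$, and Eq.~(\ref{cap}) becomes the closed formula
\begin{equation}\label{markov}
Q({\cal L})=1+\sum_{a,b}\pi_aP(b|a)\log_2P(b|a)\;.
\end{equation}
It holds for {\em every} chain with $P(b|a)\le\varepsilon:=1/7200$ for all $a$ and all $b\ne0$. Indeed, take $\ell=1$ and $\|v\|=\max\{|\pi v|,\|v-\pi v\|_\infty\}$. Then $\|T_b\|\le2\varepsilon$ for $b\neq0$ and $\|T-\Pi\|\le6\varepsilon$.

The memory need not be weak. The model of Ref.~\cite{MP} has $P(b|a)=\mu\delta_{ab}+(1-\mu)\pi_b$ with $\pi=(1-\varepsilon,\frac\varepsilon3,\frac\varepsilon3,\frac\varepsilon3)$. {\em For every $0\le\mu<1$, its capacity is given by Eq.~(\ref{markov}) when} $0<\varepsilon\le10^{-15}(1-\mu)^2$.

To prove this, use the norm of $L^2(\pi)$. Then $\|T-\Pi\|=\mu^\ell$ and
\begin{align*}
\|T_a\|&\le\sqrt{\pi_{a_1}/\pi_{a_\ell}}\,\prod_{i<\ell}P(a_{i+1}|a_i)\\
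&=\prod_{i<\ell}\big[\mu\delta_{a_ia_{i+1}}+(1-\mu)\sqrt{\pi_{a_i}\pi_{a_{i+1}}}\,\big]\;.
\end{align*}
Choose $\ell-1=\lceil10/(1-\mu)\rceil$, so that $\mu^\ell<1/4$. The three constant nonzero words contribute at most $3{\rm e}^{-5(1-\varepsilon/3)}<1/40$ to the sum in Eq.~(\ref{fcs}). In the other words, each change of letter costs a factor of at most
\[
x=(1-\mu)^{1/2}(\varepsilon/3)^{1/4}\le1.4\times10^{-4}(1-\mu)\;.
\]
These words contribute at most $4[(1+3x)^{\ell-1}-1]<1/40$.

More generally, suppose that at some reference tensor teleportation is perfect, in the sense that $\langle l|A_k=\delta_{k0}\langle l|$. The kernel of $\langle l|$ is then invariant; let $\hat T_a$ be the restriction of $T_a$ to it. {\em If for some $\ell$ and some norm $|\cdot|$}
\begin{equation}\label{open}
\sum_a|\hat T_a|^{1/2}<1\;,
\end{equation}
{\em with $a=0$ included, then Eq.~(\ref{cap}) holds for all media with sufficiently close tensors.}

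The sum in Eq.~(\ref{open}) is submultiplicative in $\ell$, so we can make it smaller than $1/40$. Use the norm $\|v\|=\max\{|\langle l|v\rangle|,\zeta|(1-\Pi)v|\}$. Then $\|T-\Pi\|\le\sum_a|\hat T_a|$, and $\|T_a\|\le|\hat T_a|+O(\zeta)$ for $a\ne0$. For small $\zeta$, both inequalities in Eq.~(\ref{fcs}) are strict. They persist under small perturbations, because $1$ is a simple eigenvalue of $A$. Taking $\hat T_a=0$ covers a neighborhood of the perfect Bell chain at any fixed bond dimension.

\paragraph{Long bursts:--}

We now show that a small error rate alone does not imply Eq.~(\ref{cap}), even for forgetful noise. Consider the Gilbert--Elliott model~\cite{GE}, in which a stationary, irreducible and aperiodic two-state Markov chain $\theta$ labels each pair as good or bad. A good pair depolarizes the qubit with error probability $0<\varepsilon<3/4$, and a bad pair is maximally mixed. Let $\nu$ be the probability of the bad state and $\mu$ the probability of remaining in it. Put
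\[
\lambda:=1-\frac{4\varepsilon}3\;,\qquad\kappa:=\lambda\log_2\frac{3(1-\varepsilon)}\varepsilon\;.
\]
We prove that, {\em for every $\nu>0$,}
\begin{equation}\label{fail}
\mu^\kappa>\lambda^2\quad\Longrightarrow\quad Q({\cal L})>1-h\;.
\end{equation}
For small $\varepsilon$, the hypothesis asks for a mean burst length $1/(1-\mu)$ above roughly $\frac3{8\varepsilon}\log_2\frac3\varepsilon$. The average error probability $(1-\nu)\varepsilon+3\nu/4$ can be arbitrarily small.

Let $R$ purify the input and let $B$ be the output. Given $K$, the state of $RB$ is pure, so $D_E=S(K|RB)$. Conditioning on $\theta$ cannot increase this entropy, and $D_B$ is convex in the channel. Hence $D_E-D_B$ is at least its average over the product channels obtained by fixing $\theta$.

Take a register $W$ of $L$ consecutive qubits, followed by a system $G$ made of $M=2^L$ groups of $w$ qubits each. Let $\sigma_{g_i}$ be the product of the bit flips on group $i$. As input we use the $WG$ marginal $\rho$ of
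\begin{equation}
\frac1{\sqrt M}\sum_{i=1}^M|i\rangle_W\otimes\sigma_{g_i}|\Psi\rangle_{GR}\;,
\end{equation}
where $|\Psi\rangle$ is maximally entangled. The relative entropy of $\rho$ to the maximally mixed state is $L$.

The diagonal blocks of $\rho$ in the basis $|i\rangle$ form the maximally mixed state, and its off-diagonal blocks are proportional to $\sigma_{g_i}\sigma_{g_{i'}}$. Good noise on $G$ multiplies every off-diagonal block by $\lambda^{2w}$. The actual channel is this noise followed by a unital map. By data processing and convexity, $D_B\le\lambda^{2w}L$ for every $\theta$.

With probability $\nu\mu^{L-1}$, all of $W$ is bad. In that case $RB$ consists of $L$ maximally mixed qubits and a Bell state with label $Y=K_G+g_I$, where $I$ is uniform. Therefore
\begin{align*}
D_E&=2L+H(K_G)-[L+H(Y)]\\
&=L-I(I\!:\!Y)\ge L-w\kappa\;.
\end{align*}
For the last step, bound the mutual information by the average relative entropy of $K_G+g_i$ to $K_G$. Each good qubit of group $i$ contributes $\kappa$ to it, and each bad one contributes zero. For all other $\theta$ we use $D_E\ge0$.

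The average gain is thus at least
\begin{equation}\label{g}
\nu\mu^{L-1}(L-w\kappa)-\lambda^{2w}L\;.
\end{equation}
Choose $\kappa'>\kappa$ with $\mu^{\kappa'}>\lambda^2$, and set $L=\lceil\kappa'w\rceil$. Then (\ref{g}) is at least $L[\nu\mu^{\kappa'w}(1-\kappa/\kappa')-\lambda^{2w}]$, which is positive for large $w$.

At fixed $\theta$ the gain is additive over consecutive copies of $\rho$. By stationarity, the regularized coherent information therefore exceeds $1-h$ by at least (\ref{g}) divided by $L+Mw$. The channel is forgetful, so this regularized quantity is its capacity~\cite{KW}. This proves Eq.~(\ref{fail}). A related effect, the superadditivity of weak depolarizing noise with a zero-capacity partner, was found with a different input in Ref.~\cite{BL}.

The same calculation shows that the square roots in Eq.~(\ref{c2}) cannot be dropped, even without memory. Consider a Pauli channel on $L+1$ qubits that depolarizes one qubit with error probability $\varepsilon$ and, independently, randomizes the other $L$ with probability $\varepsilon$. Use it $Mw$ times. Let the single qubits form $G$, let one of the large registers be $W$, and leave the other registers maximally mixed. The gain is at least $\varepsilon(L-w\kappa)-\lambda^{2w}L$. This is positive if $\lambda^{2w}<\varepsilon/2$ and $L\ge2w\kappa$, although the total error probability per use is below $2\varepsilon$.

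Finally, short bursts are covered by the previous section. At $\varepsilon=\nu=0$ the Gilbert--Elliott model has $\hat T_k=\mu/4$ for each of the four labels, so the sum in Eq.~(\ref{open}) equals $2\sqrt\mu$. For every $\mu<1/4$, its capacity is exactly $1-h$ once $\varepsilon$ and $\nu$ are small enough.

\paragraph{Conclusions.--}

The capacity bounds of the teleportation representation collapse to the entropy formula $Q=1-h$ for every stationary ergodic medium obeying the cluster condition. This extends the known solution from dephasing to general weak Pauli noise with memory, and random stabilizer codes are optimal throughout this class. Rare but long random bursts invalidate the formula, so no threshold on the error rate can hold uniformly in the memory. Our constants are not optimized and are far from the memoryless threshold of Ref.~\cite{BL}. We have not decided whether hashing is optimal in the Gilbert--Elliott model for fixed $\mu\ge1/4$ and sufficiently weak noise, and we have not treated the continuous-variable channels of Ref.~\cite{CGP}.

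\end{document}
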